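# Open Gromov–Witten invariants by perturbing each sheet independently

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschi and Hugtenburg constructed genus zero open Gromov–Witten invariants for every weakly unobstructed, relatively spin Lagrangian in a closed symplectic manifold, and proved their invariance. We give a direct proof of this theorem. We perturb the almost complex structure independently on each local sheet of a curve, and average. Such perturbations are automatically compatible with disc bubbling, and they achieve transversality at all energies. The theorem then follows from one Stokes identity on moduli spaces of unmarked discs.

## 1. The theorem

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n>0$. Let $L\subset X$ be a closed, embedded, oriented Lagrangian with a relative spin structure of background class $w$. Write $\hat H^*(X,L)$ for the cohomology of $\ker(\int_L:\Omega^*(X)\to\mathbb R)$, and fix a graded subspace $W$ of it with homogeneous basis $\Gamma_i$.

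Take formal variables $y_i$ of degree $2-|\Gamma_i|$, further graded variables $s_j$, and Novikov variables $T^\beta$, $\beta\in H_2(X,L;\mathbb Z)$, graded by the Maslov index. Let $R$ be the graded-commutative real algebra they generate, completed for the valuation $\nu(T^\beta)=\omega(\beta)$, $\nu(y_i)=\nu(s_j)=1$. Let $Q\subset R$ be the closed subalgebra generated by the $y_i$ and the $T^\beta$ with $\partial\beta=0$.

A *pair* consists of a closed form $\gamma\in\Omega^*(X;Q)$ of total degree 2 and a form $b\in\Omega^*(L;R)$ of total degree 1, both of positive valuation. Holomorphic curves should assign to a pair three quantities. In the notation of [ST1, HH] they are
$$F=\mathfrak q^{b,\gamma}_{0,0}\in\Omega^*(L;R),\qquad S=\mathfrak q^{b,\gamma}_{-1,0}\in R,\qquad G=\mathfrak q^{\gamma}_{\emptyset,0}\in\Omega^*(X;Q).$$
Defining them for general $(X,L)$ is the main part of the problem. We do so in (5), using a tame almost complex structure $J$ and auxiliary data called a *regular system*.

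The following definitions are those of [ST2, ST3, HH].

- A pair is a *weak bounding pair* if $F=c\cdot1$ for some $c\in R$.
- It is *over $W$* if $\int_L\gamma=0$ and $[\gamma]=\sum y_i\Gamma_i$.
- It is *point-like* if there is a single variable $s$ and $\int_Lb=s$.
- Two weak bounding pairs are *gauge equivalent* if they are the ends of a weak bounding pair on $[0,1]\times(X,L)$, for some family of auxiliary data over $[0,1]$.

Put $\Omega=(-1)^nS$. If $[L]=0$ in $H_n(X;\mathbb R)$, choose a splitting $P:\hat H^*(X,L)\to\mathbb R$ of the connecting map, so that $P[d\eta]=\int_L\eta$ for real forms $\eta$, and put $\Omega^P=\Omega+P[G]$.

For a weak bounding pair over $W$, the invariants $\mathrm{OGW}_{\beta,k,l}:W^{\otimes l}\to\mathbb R$ are
$$\mathrm{OGW}_{\beta,k,l}(\Gamma_{i_1},\dots,\Gamma_{i_l})=\text{coefficient of }T^\beta\text{ in }\partial_{y_{i_1}}\cdots\partial_{y_{i_l}}\partial_s^k\,\Omega\,\big|_{y=s=0}.$$
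Here $k=0$ unless the pair is point-like. Define $\mathrm{OGW}^P$ in the same way from $\Omega^P$.

**Theorem** ([HH, Theorem 1]). *Regular systems exist for every tame $J$, and the following hold.*

*(a) If $\partial\beta\ne0$ or $k\ge1$, then $\mathrm{OGW}_{\beta,k,l}$ is invariant under gauge equivalence. If $[L]=0$, every $\mathrm{OGW}^P_{\beta,k,l}$ is invariant, and it equals $\mathrm{OGW}_{\beta,k,l}$ when $\partial\beta\neq0$ or $k\geq1$.*

*(b) Given any other tame $J'$ and regular system for it, each weak bounding pair is gauge equivalent to one for the new data, with the same $\gamma$, $c$ and $\int_Lb$. So the invariants do not depend on $J$ or on the system.*

*(c) The invariants are unchanged by Hamiltonian isotopy of $L$.*

*(d) They agree with the invariants of [ST2] whenever those are defined.*

### Previous work

Fukaya [F2] treated Maslov zero Lagrangians in Calabi–Yau threefolds. Solomon and Tukachinsky [ST1–ST3] developed the theory in all dimensions, assuming regular moduli spaces and submersive evaluation maps. They noted that compatible systems of Kuranishi structures should remove these assumptions; for such systems see [F1, FOOO4, AFOOO].

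The only complete proof of the general theorem that I know is in [HH], which builds on [HH1, HH2]. It constructs global Kuranishi charts and smooths them. It corrects their mismatch along the boundary by a cubical cobordism for each tree, chooses compatible Thom forms, and sums over trees. It then verifies the $A_\infty$ axioms, repeats the construction for Lagrangian cobordisms, and applies the algebra of [F1, ST2, ST3].

### What is new

The proof is new, and it uses none of that machinery. Its inputs are Gromov compactness, gluing at a *regular* curve, and the standard orientation signs.

The new device is the perturbation of §3. It is given by one formula for all curves, and that formula on a broken disc is the formula on its pieces. So there are no boundary compatibility conditions to arrange. In §5 all insertions are summed into one exponential, and a single identity replaces the $A_\infty$ theory.

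Several ingredients are borrowed:

- averaging over perturbations, from [F1];
- domain-dependent almost complex structures, as in [MS, CM];
- Gromov's graph trick, used for gluing as in [AMS];
- the form "Chern–Simons action plus holonomy", which goes back to Witten [W]; see also [F2, I].

Related componentwise perturbations appear in [FOOO4, ES].

As in [HH], bounding pairs refer to the operations constructed in the proof. I do not compare the two chain-level constructions outside the regular case. The other theorems of [HH], on open WDVV and cobordisms, are not treated.

## 2. Standard facts

All curves are nonconstant stable maps of genus zero, possibly nodal. We use three kinds: unmarked *discs*, *rooted discs* with one boundary marked point, and *rooted spheres* with one marked point. Evaluation at the root is written $\mathrm{ev}$. An unmarked disc may have *collapsed boundary*, meaning that its only disc component is constant and carries a single interior node.

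In Facts 1 and 2, $(\tilde X,\tilde L)$ is any closed symplectic manifold with a closed Lagrangian.

**Fact 1 (compactness; [MS, Ch. 5], [Fr]).** Suppose tame structures $\tilde J_i$ converge smoothly to a tame structure. Then a sequence of $\tilde J_i$-holomorphic curves of bounded area has a Gromov convergent subsequence. Convergence is uniform, it is smooth away from the nodes, and no Dirichlet integral is lost at the nodes.

Domains near a stable marked domain $\Sigma_0$ are described by the moduli $\mathsf c$ of the components, a neck length $\ell_j\le\infty$ for each node, and a twist $\theta_j$ for each interior node. A function of these and further variables is *admissible* if all its derivatives are bounded, and each derivative involving $\ell_j$ or $\theta_j$ is $O(e^{-\delta\ell_j})$ for some $\delta>0$.

We use the coordinates $1/\ell_j$ at boundary nodes and $e^{i\theta_j}/\ell_j$ at interior nodes. Admissible functions are smooth in these coordinates. By the chain rule, admissibility is preserved under composition with smooth functions and under the implicit function theorem.

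**Fact 2 (gluing; [FOOO2, Chs. 3–8], and [FOOO3] for several nodes).** Let $f_0$ be a holomorphic map on $\Sigma_0$ whose linearised operator is onto, acting on sections continuous across the nodes. Then the holomorphic maps near $f_0$ on nearby domains also have surjective linearisation. They are parametrised homeomorphically by $v=(\mathsf c,\ell,\theta,\rho)$, with $\rho$ in a ball. For a fixed domain, $\rho$ is a chart for the usual smooth structure. On compact sets away from the nodes, $f_v(z)$ is admissible.

By the implicit function theorem we may take $\rho$ to consist of finitely many coordinates of values $f_v(z)$ at fixed non-nodal points.

Fact 2 also applies to a smooth family $\tilde J_a$, $a\in\mathbb R^k$, with variations of $a$ included in the operator. To see this, multiply the target by the flat pair $(T^{2k},T^k)$ and read $a$ locally as the real part of the new coordinate. Genus zero curves of class zero in this factor are constant and regular.

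**Fact 3 (orientations; [FOOO1, Ch. 8], [ST1, Props. 2.9 and 2.12]).** The relative spin structure orients the determinant lines of Cauchy–Riemann operators on discs. Hence it orients transversally cut out spaces of unmarked discs, whose dimension is $n+1$ mod 2. In the conventions of [ST1]:

- A boundary marked point contributes a last factor $S^1$ with reversed orientation. An interior marked point contributes the complex orientation.
- The face with one boundary node has $(-1)^n$ times the orientation of the fibre product over $L$ of two spaces of rooted discs.
- The collapsed face has $(-1)^{n+1+w(\hat\beta)}$ times the orientation of $L\times_X\{\text{rooted spheres of class }\hat\beta\}$.

These are statements about determinant lines. They are unaffected by adding oriented even-dimensional parameter spaces.

We write $\int_\Sigma$ and $\oint$ for integration along a family of curves and along their boundaries. We need one consequence of Fact 2.

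**Lemma 1.** *In the chart of Fact 2, the forms $\int_\Sigma f^*\eta$ and $\oint f^*\xi$ are smooth for all $\eta\in\Omega^*(\tilde X)$ and $\xi\in\Omega^*(\tilde L)$. So are $\int_\Sigma g\,f^*\eta$ and $\int_\Sigma g\,|df|^2$. Here $|\cdot|^2$ is any smooth quadratic form, and $g$ is a smooth function on the universal family of domains, possibly with admissible parameters. On each stratum these integrals are the sums of the integrals over the components.*

*Proof.* Only the necks need attention. At the $j$-th node insert a constant component with one marked point. The new curve is again regular, and the same $\rho$ serves in its chart. It has two necks in place of one, with $\ell_j=\ell'+\ell''$ and $\theta_j=\theta'+\theta''$.

The value at the new marked point is the value of $f_v$ at the point $(\ell',\theta')$ of the original neck. For a boundary node, use a transverse arc of the inserted disc in the same way. Apply Fact 2 to the new curve. On the half-neck $\ell'\le\ell_j/2$, in the variables $(\ell',\theta',v)$, we obtain:

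- all derivatives of $f$ and $g$ are bounded;
- those involving $\ell'$ are $O(e^{-\delta\ell'})$;
- those involving any $\ell_k$ or $\theta_k$ are $O(e^{-\delta\ell_k/2})$.

Every integrand contains a factor $\partial_{\ell'}f$; for $|df|^2$ this follows from the Cauchy–Riemann equation. So the integrand and all its derivatives are $O(e^{-\delta\ell'})$.

A term differentiated in $\ell_k$ or $\theta_k$, or containing $d\ell_k$ or $d\theta_k$, satisfies both exponential bounds. It is therefore bounded by their geometric mean. Integration in $\ell'$ gives admissible coefficients, and those of $d\ell_k$ and $d\theta_k$ are exponentially small. Such forms are smooth. The other half-neck is symmetric, and the last claim follows by dominated convergence. ∎

## 3. The perturbation

Let $B$ be a point or $[0,1]$, and let $J_t$, $t\in B$, be a smooth family of tame structures. For an endomorphism $Y$ of $TX$, put $J_t^Y=(1+Y)J_t(1+Y)^{-1}$. Let $D_r\subset\mathbb C$ be the open disc of radius $r$.

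### Probes and windows

A *probe* $\alpha$ consists of:

- a smooth map $x:X\to\mathbb C$;
- an oriented even-dimensional space $E$ of sections of $\operatorname{End}TX$ supported in $\{|x|<1\}$;
- a closed ball $K\subset E$ centred at $0$, and a top-degree form $\mu$ of integral 1 supported in its interior;
- a Riemannian metric on $X$ in which every sphere of nonzero symplectic area has Dirichlet integral greater than 2;
- an integer $m\ge1$, a threshold $A\ge0$, and a smooth function $\lambda:B\to[0,1]$.

A large multiple of any metric will do. Indeed, such a sphere pairs to a nonzero integer with one of finitely many closed 2-forms.

A *coordinate* on a curve $u:\Sigma\to X$ is a biholomorphism $\zeta$ of one of two types:

- from a disc component onto $\bar D_r$;
- from a sphere component onto $\mathbb P^1$, sending to $\infty$ the special point that leads towards the boundary or root. In this case put $r=\infty$.

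Extend $\zeta$ continuously to $\Sigma$, as a constant on each other component. A coordinate with $r>1$ is determined by the points $z_0,z_1$ of its component where it takes the values $0,1$.

Cutting a disc at its boundary nodes gives its *pieces*. Each piece is a disc component with trees of spheres attached. Given a coordinate, let $h:\Sigma\to\bar D_1$ be biholomorphic on the disc component of its piece, constant on all other components, and zero at $z_0$. This determines $|h|$. On a rooted sphere put $h=0$.

Fix a smooth $\kappa':\mathbb P^1\to[0,1]$, equal to 1 on $\bar D_4$ and supported in $D_5$. A *window* $\sigma$ of $u$ for a probe is a coordinate $\zeta$ such that $r>5$, there is no node in $\{|\zeta|\le4\}$, the map $f=x\circ u\circ\zeta^{-1}$ fixes $0$ and $1$, and
$$N_\sigma:=C\|f-\mathrm{id}\|^2_{H^3(D_4)}+\int_\Sigma\kappa'(\zeta)|du|^2+\frac{50}{r^2}<2 .$$
The absolute constant $C$ is chosen so that this forces $\|f-\mathrm{id}\|_{C^1}<1/10$. So a window is a sheet of $x\circ u$ that stays away from bubbles and from the boundary. Its *core* is $\{|\zeta|<2\}$. We write $E_\sigma,K_\sigma,\mu_\sigma$ for copies of the data of its probe.

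Let $\psi(a)=e^{-1/a}$ for $a>0$ and $\psi(a)=0$ otherwise. The *weight* of a window is
$$\chi_\sigma=\lambda(t)\,\psi(1-N_\sigma)\,\psi(M_\sigma-A),\qquad M_\sigma=\int_\Sigma(1-|h|^{2m})\,u^*\omega. \tag{1}$$
A window is *active* if $\chi_\sigma>0$.

Both $\kappa'(\zeta)$ and $1-|h|^{2m}$ vanish outside the piece containing the window. This gives the key property.

**Locality.** *The windows and weights of a disc are those of its pieces, and they do not depend on a boundary root. Those of a disc with collapsed boundary are those of the attached rooted sphere.*

**Lemma 2.** *Distinct windows for the same probe have disjoint cores.*

*Proof.* The map $f$ is an embedding with $f(D_2)\subset D_3\subset f(D_4)$. So a window gives a section of $x\circ u$ over $D_3$, along which $x\circ u$ is a local diffeomorphism. If two cores meet, the two sections agree at a point, hence everywhere. The two windows then have the same $z_0$ and $z_1$. ∎

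### The equation

A *system* is a set of probes satisfying two conditions.

- Only finitely many thresholds lie below any given bound.
- The values $(t,Y(p))$, for $p\in X$ and finite sums $Y\in\sum_\alpha\lambda_\alpha(t)K_\alpha$, lie in a compact subset of the open set where $1+Y$ is invertible and $J_t^Y$ is tame.

Fix a smooth $\kappa:\mathbb P^1\to[0,1]$, equal to 1 on $D_{3/2}$ and supported in $D_2$. A *solution* is a triple $(t,u,a)$. Here $u$ is a curve, $a$ assigns a vector $a_\sigma\in\chi_\sigma K_\sigma$ to each window, and
$$du+J_t^{Y(z)}(u)\circ du\circ j=0,\qquad Y(z)=\sum_\sigma\kappa(\zeta_\sigma(z))\,a_\sigma. \tag{2}$$
Different sheets have independent parameters, even when their images in $X$ coincide. Note that $a_\sigma$ vanishes near the image of the region where $\kappa(\zeta_\sigma)$ varies. So (2) is unchanged when $\zeta_\sigma$ is moved slightly.

By Lemma 2 and uniform tameness, solutions satisfy $|du|^2\le C'u^*\omega$ pointwise, for any fixed metric. This has three consequences.

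1. Only finitely many homology classes occur below any area, since their pairings with closed (relative) 2-forms are bounded.
2. $M_\sigma$ is at most the area of $u$. So a probe is inactive on curves of area at most its threshold. In a given class we ignore such probes, which leaves finitely many.
3. The number of windows in a given class is bounded. Indeed, the Dirichlet integral over a core is bounded below in terms of its probe.

Let $Z(\beta)$, $Z_1(\beta)$ and $Z^{\mathrm{sph}}(\hat\beta)$ be the sets of isomorphism classes of solutions that are discs, rooted discs and rooted spheres. We write $Z$ for any one of them.

If $u_i\to u$ in the sense of Fact 1, each window of $u$ continues uniquely to a nearby window of $u_i$ by the implicit function theorem, and $N_\sigma$ and $M_\sigma$ converge. Give $Z$ the Gromov topology, requiring also that $t$ and the $a_\sigma$ converge.

### The lift

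To apply Facts 1 and 2 we turn (2) into an ordinary Cauchy–Riemann equation. Let $\Theta$ be a finite set of windows containing all active ones. Put $\zeta^*=r^2/\zeta$, read as $\infty$ when $r=\infty$. Then $(\zeta,\zeta^*)$ maps $\Sigma$ holomorphically to $\mathbb P^1\times\mathbb P^1$, with boundary on the Lagrangian $\{(z,\bar z)\}$. Equivalently, it is a degree one map from the double of $\Sigma$ to $\mathbb P^1$. For spheres, omit $\zeta^*$.

The *lift* is
$$\tilde u=\big(u,(\zeta_\sigma,\zeta_\sigma^*)_{\sigma\in\Theta}\big):\Sigma\to X\times(\mathbb P^1\times\mathbb P^1)^\Theta .$$
It is holomorphic for $J_t^{\tilde Y}\oplus i$, where
$$\tilde Y=\sum_\sigma\kappa(\zeta_\sigma)\prod_{\sigma'}\big(1-\kappa(\zeta_{\sigma'})\big)\,a_\sigma$$
and $\sigma'$ runs over the other windows in $\Theta$ of the same probe. For each probe the coefficients sum to at most 1, so this structure is tame everywhere. Near the lifted curve, $\tilde Y=Y$ by Lemma 2.

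**Lemma 3.** *$Z$ is compact. Near a given solution, every active window is the continuation of a window of that solution.*

*Proof.* Take a sequence in $Z$, and lift each term using all its windows with $N_\sigma\le1$. After passing to a subsequence, these are indexed by a fixed set $\Theta$, and $t$, $a_\sigma$ and $1/r_\sigma$ converge. By Fact 1 we may assume that the lifts converge. Let $u$ be the $X$-component of the limit.

Fix $\sigma\in\Theta$. The limit of $(\zeta_\sigma,\zeta^*_\sigma)$ has degree one, so it is nonconstant on exactly one component, and $\zeta_\sigma$ is a coordinate there. The map $u$ is nonconstant on this component, because $f$ is close to the identity. Hence forgetting the $\mathbb P^1$ factors contracts no component. So $u$ is stable and is the Gromov limit of the sequence.

In the limit, $r>5$ and $\int\kappa'(\zeta_\sigma)|du|^2\le1$. A node in $\{|\zeta_\sigma|\le4\}$ would carry a tree of spheres not containing the root. By stability this tree would contribute more than 2 to the integral. So there is no such node, and $\sigma$ is a window of $u$ whose weight is the limit of the weights.

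Distinct windows have distinct limits by Lemma 2. Every active window of $u$ continues to windows with $N<1$, so it belongs to $\Theta$. Thus the limit is a solution. The same argument, applied to a convergent sequence, proves the second claim. ∎

### Regularity and charts

Linearise (2) with the domain and $t$ fixed, varying $u$ and the $a_\sigma\in E_\sigma$ of the *active* windows:
$$(\xi,\dot a)\longmapsto D_u\xi+\tfrac12\big[\dot Y(1+Y)^{-1},J^Y_t\big]\circ du\circ j,\qquad \dot Y=\sum_{\sigma\text{ active}}\kappa(\zeta_\sigma)\dot a_\sigma. \tag{3}$$
A rooted solution is *regular* if (3) is onto when restricted to sections $\xi$ that vanish at the root. One can then also prescribe any value at the root. A system is *regular* if all its rooted solutions are regular.

**Lemma 4.** *Regularity of rooted solutions is an open condition.*

*Suppose the system is regular. Fix a solution, with set of windows $\Theta$ and automorphism group $H$. The nearby triples $(t,u,a)$ satisfying (2), with $a\in\prod_\Theta E_\sigma$ unconstrained, form a quotient $U/H$ of a manifold with corners $U$. The weights are smooth on $U$, and*
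$$V=\Big\{(t,u,a,e)\in U\times\prod_{\sigma\in\Theta}\operatorname{int}K_\sigma\ :\ a_\sigma=\chi_\sigma e_\sigma\text{ for all }\sigma\Big\}$$
*is a manifold with corners. The map $t$, and in the rooted case $(t,\mathrm{ev})$, is a submersion on every stratum of $V$. Boundary nodes and collapsed boundary have codimension one, and other interior nodes have codimension two.*

*Proof.* Stabilise the domain by marking an $H$-invariant set of interior points where $u$ is immersed. If the boundary is collapsed, also mark a boundary point. Treat $t$ and all $a_\sigma$, $\sigma\in\Theta$, as free parameters, extending $J_t$ slightly beyond $B$ if necessary.

Near the lift, the equation splits into (2) and the equations for the $(\zeta_\sigma,\zeta_\sigma^*)$. The first has surjective linearisation by regularity; for an unmarked disc, use any root. The others describe degree one maps from a genus zero curve to $\mathbb P^1$. These are regular, and on a fixed domain they form one $PSL_2(\mathbb C)$-orbit. So Fact 2 applies.

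Regularity now says that, on a fixed domain, the map
$$\big(t,\ \mathrm{ev},\ (a_\sigma)_{\sigma\text{ inactive}}\big) \tag{4}$$
is a submersion. This persists nearby, and active windows stay active. Together with Lemma 3, this proves openness. For unmarked discs, omit $\mathrm{ev}$ in what follows.

To obtain $U$, require each $\zeta_\sigma$ to be the continuation of the window $\sigma$. Also require the added interior points to map to fixed codimension two transversals. These conditions are admissible. They are transverse on every stratum: use Möbius transformations for the first, and move the added points for the second. Neither motion changes (4).

In the collapsed case, the twist at the node on the constant disc only records the auxiliary boundary point. Set it to zero, which makes $1/\ell$ a boundary coordinate.

The functions $\zeta_\sigma$ and $h$ are cross-ratios involving $z_0$, $z_1$ and their conjugates or the root, and $r^{-2}=|h(z_1)|^2$. These points move admissibly. So the weights are smooth by Lemma 1.

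Finally consider the equations $a_\sigma-\chi_\sigma e_\sigma=0$ at a point of $V$. If $\sigma$ is active, its equation is made transverse by varying $e_\sigma$. If $\sigma$ is inactive, the nonnegative function $\chi_\sigma$ is at a minimum. So at fixed $t$, along the stratum, the differential of its equation is $da_\sigma$. The remaining claims follow because (4) is a submersion. ∎

**Proposition 5.** *A system that is regular over $\partial B$ can be enlarged to a regular system by adding probes with $\lambda=0$ on $\partial B$.*

*Proof.* Slightly enlarge the compact set in the definition of a system. We choose the radii of all new balls to have a sum so small that we stay inside it. The possible areas of solutions then lie in a fixed discrete set $A_1<A_2<\cdots$. Put $A_0=0$.

Suppose that all rooted solutions of area at most $A_{j-1}$ are regular. We add finitely many probes with threshold $A_{j-1}$, taking $\lambda=1$ if $B$ is a point and $\lambda=t(1-t)$ otherwise. They do not affect the areas already treated. Consider a rooted solution of area $A_j$ with $t\notin\partial B$.

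*Case 1: it has at least two nonconstant pieces.* By locality, each such piece is a solution of smaller area, so it is regular for any root. On a constant piece, the linearised equation is the ordinary $\bar\partial$-equation, which can be solved with a prescribed value at one boundary point. Solving piece by piece outwards from the root shows that the solution is already regular.

*Case 2: it is a sphere, or one piece carries all the area.* On each nonconstant component choose an immersed, non-special interior point. Centre a coordinate $\zeta$ there, at so small a scale that $\{|\zeta|\le5\}$ contains no node and is embedded by $u$, and the last two terms of $N$ have sum less than 1.

Choose $x$ with $x\circ u=\zeta$ on this disc. Then $\zeta$ is a window with $N<1$. Also $M\to A_j$ as $m\to\infty$, so the window is active for large $m$. Set its parameter $a_\sigma$ to zero.

Let $\dot a_\sigma$ range over all endomorphism fields supported in $\{|x|<1\}$. Since $u$ embeds the disc, the second term of (3) produces every smooth $(0,1)$-form compactly supported in $\{|\zeta|<1\}$.

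Now restrict $D_u$ on this component to sections vanishing at all special points. An element of its cokernel that annihilates all these forms vanishes on an open set. By unique continuation it vanishes everywhere [MS, §3.4]. So some finite even-dimensional space $E$ covers the cokernel.

With these probes the solution is regular. First solve the ordinary $\bar\partial$-equation on each maximal connected constant subcurve, with value zero at the root if the root lies there. This is possible because the subcurve is a tree of genus zero components. Then match the resulting nodal values on the nonconstant components.

*Conclusion.* By openness and compactness, finitely many new probes make all the old solutions of area $A_j$ regular. Scale the new balls by $\epsilon$. The resulting solution spaces are compact and nested, and their intersection as $\epsilon\to0$ is the old solution space. By openness, all solutions of area $A_j$ are regular for small $\epsilon>0$. This completes the induction. ∎

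Starting from the empty system gives a regular system for every $J$.

Any two regular systems, for $J_0$ and $J_1$, are the ends of a regular system over $[0,1]$. To see this, choose a path of tame structures that is constant near its ends. Give the two sets of probes functions $\lambda$ that equal 1 at the respective end and have disjoint supports on which $J_t$ is constant. Then apply Proposition 5.

## 4. Integration

Fix a regular system, and call the spaces $V$ of Lemma 4 *charts*. We take them small enough for the second claim of Lemma 3 to hold throughout.

Where two charts overlap, a window that is not common to both is inactive, so its variable $e_\sigma$ does not enter the equation. On each stratum, both charts are therefore locally products of the same manifold with some balls $\operatorname{int}K_\sigma$. A *form on $Z$* is a family of smooth forms on the charts which, on overlaps, are pulled back from the same form on this common manifold.

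For a form $\vartheta$ supported in one chart, put
$$\int_Z\vartheta=\frac1{|H|}\int_V\vartheta\wedge\bigwedge_{\sigma\in\Theta}e_\sigma^*\mu_\sigma .$$
We integrate along the fibres of $V\to B$, oriented by Fact 3. Each $\mu_\sigma$ has even degree and integral 1, so the result does not depend on the chart. The same holds on boundary strata, and for the pushforward $\mathrm{ev}_*$ to $B\times L$ or $B\times X$. The pushforward is a smooth form by Lemma 4.

To extend these definitions we need partitions of unity. The functions $\mathsf c$, $e^{-\ell_j+i\theta_j}$ and $\rho$ embed $U$ topologically in a Euclidean space, with $\theta_j=0$ at boundary nodes. They are smooth in every overlapping chart, for three reasons:

- the added marked points move smoothly, by the implicit function theorem;
- $\mathsf c$ and $e^{-\ell_j+i\theta_j}$ are the usual smooth coordinates on the space of marked domains;
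- $\rho$ consists of parameters and of values of the lift at non-nodal points.

So $H$-invariant bump functions of them are smooth functions on $Z$. Since $Z$ is compact, they give a finite partition of unity.

We write coefficients and base directions on the left and fibre directions on the right, and use the Koszul rule. For a family with $k$-dimensional fibres, Stokes' theorem reads
$$d\int\vartheta=\int d\vartheta+(-1)^{|\vartheta|+k}\int_\partial\vartheta .$$
It holds on $Z$, since the $\mu_\sigma$ are closed and the terms involving derivatives of the partition of unity cancel.

By locality, the boundary of $Z(\beta)$ along the fibres over $B$ has two parts, up to sets of measure zero:
$$\Big(\bigsqcup_{\beta_1+\beta_2=\beta}Z_1(\beta_1)\times_{B\times L}Z_1(\beta_2)\Big)\Big/\mathbb Z_2\qquad\text{and}\qquad\bigsqcup_{\hat\beta\mapsto\beta}L\times_XZ^{\mathrm{sph}}(\hat\beta).$$
These identifications respect the windows, the weights and the variables $e_\sigma$. Hence they respect the form $\bigwedge e_\sigma^*\mu_\sigma$. The spaces $Z^{\mathrm{sph}}$ have no boundary along the fibres.

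## 5. The Stokes identity

Let $(\gamma,b)$ be a pair on $B\times(X,L)$. We omit pullbacks and wedge signs, and $\int_L$ integrates along $B\times L\to B$. By Lemma 1,
$$\tau=\int_\Sigma\gamma-\oint b$$
is a form of total degree zero on each $Z$. On spheres the second term is absent.

Write $\langle\vartheta\rangle=\sum_\beta T^\beta\int_{Z(\beta)}\vartheta$, and write $T^{\hat\beta}$ for the variable of the image of $\hat\beta$ in $H_2(X,L)$. Define
$$\begin{aligned}
F&=db-\gamma|_L+p,\qquad\text{where } p=-\sum_\beta T^\beta\,\mathrm{ev}_*\big(e^\tau|_{Z_1(\beta)}\big),\\
S&=\int_L\big(\gamma b-\tfrac12b\,db\big)+\langle e^\tau\rangle,\\
G&=\tfrac12\gamma^2+\sum_{\hat\beta}(-1)^{w(\hat\beta)}T^{\hat\beta}\,\mathrm{ev}_*\big(e^\tau|_{Z^{\mathrm{sph}}(\hat\beta)}\big).
\end{aligned} \tag{5}$$
All sums converge in the valuation, and the definitions commute with restriction to $\partial B$. The form $G$ has total degree 4 and coefficients in $Q$. It is closed by Stokes' theorem. The proof of (d) below shows that (5) is the usual sum of $\mathfrak q$-operations.

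Over the smooth discs, $Z_1(\beta)\to Z(\beta)$ is the bundle of boundary circles, with reversed orientation. So Fubini's theorem gives, for every form $\xi$ on $B\times L$,
$$\int_L\xi\,p=\Big\langle\Big(\oint\xi\Big)e^\tau\Big\rangle. \tag{6}$$
In particular $\int_Lp=0$.

**Proposition 6.** *Every pair satisfies*
$$dS=\int_LG-\frac12\int_LF^2. \tag{7}$$
*Moreover, if $\xi$ is a real form on $L$, $\varepsilon$ is a new variable of degree $1-|\xi|$, and $\eta=\varepsilon\xi$, then*
$$\int_LdF\,\eta=-\Big\langle\Big(\oint F\Big)\Big(\oint\eta\Big)e^\tau\Big\rangle. \tag{8}$$

*Proof.* Stokes' theorem along the discs gives $d\tau=-\oint(db-\gamma)$. On a broken disc, $\tau$ is the sum of the forms $\tau$ of the two parts, so $e^\tau$ is a product. On a disc with collapsed boundary, $\oint b=0$.

Apply Stokes' theorem on $Z(\beta)$. The boundary term carries the sign $(-1)^{n+1}$. With (6) and the signs of Fact 3, we obtain
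$$d\langle e^\tau\rangle=-\int_L(db-\gamma)\,p-\frac12\int_Lp^2+\int_L\big(G-\tfrac12\gamma^2\big).$$
Also
$$d\int_L\big(\gamma b-\tfrac12b\,db\big)=\frac12\int_L\gamma^2-\frac12\int_L(db-\gamma)^2 .$$
The sum of these two identities is (7).

Now replace $b$ by $b+\eta$, and let $\delta$ denote the part linear in $\varepsilon$. By (6),
$$\delta S=-\int_LF\eta+\tfrac12\,d\int_Lb\eta .$$
So the linear part of (7) is $d\int_LF\eta=\int_LF(d\eta+\delta p)$. This says that $\int_LdF\,\eta=\int_LF\,\delta p$. Differentiating (6) with respect to $b$, with the test form held fixed at $F$, gives (8). ∎

## 6. Proof of the theorem

Regular systems exist by Proposition 5.

**(a)** Take a weak bounding pair over $[0,1]$. Since $F=c$ and $n>0$, we have $\int_LF^2=0$. Write $G=G_t+dt\,G'_t$ and put $\eta=\int_0^1G_t'\,dt$. This is a form in $\Omega^*(X;Q)$ of total degree 3. By (7) and $dG=0$,
$$S_1-S_0=\int_L\eta,\qquad G_1-G_0=d\eta .$$
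Thus $S_1-S_0\in Q$. So the coefficients of $\Omega$ with $\partial\beta\ne0$ or $k\ge1$ are invariant.

Suppose $[L]=0$. The coefficients of the $n$-form part of $\eta$ have degree $3-n$, so $P[d\eta]=(-1)^{n+1}\int_L\eta$. Hence
$$\Omega^P_1-\Omega^P_0=(-1)^n\int_L\eta+(-1)^{n+1}\int_L\eta=0 .$$
Finally, $\Omega^P-\Omega=P[G]$ lies in $Q$. So it does not affect the coefficients with $\partial\beta\ne0$ or $k\ge1$.

**(b)** Join the two sets of data by a regular system over $[0,1]$. Let $A_1>0$ be a lower bound for the areas of its solutions. Let $(\gamma,b_0)$ be a weak bounding pair at $t=0$ with constant $c$, and pull $\gamma$ back to $[0,1]\times X$.

For a form $b=b_t$ with no $dt$-component, write $p=p_t+dt\,p'_t(b)$. The map
$$b\longmapsto b_0-\int_0^tp'_{t'}(b)\,dt'$$
raises the valuation of differences by at least $A_1$. So it has a fixed point $b$, of degree 1 and positive valuation. For this $b$, the form $F$ has no $dt$-component, and $F_0=c$.

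We claim that $F=c$. Since $\oint c=0$, we may replace $F$ by $F-c$ on the right of (8). As $\xi$ is arbitrary, the $dt$-component of (8) gives
$$\nu(\partial_tF_t)\ge\nu(F-c)+A_1 .$$
Integrating from $t=0$ gives $\nu(F-c)\ge\nu(F-c)+A_1$. Hence $F=c$.

So $(\gamma,b_1)$ is a weak bounding pair for the new data, gauge equivalent to $(\gamma,b_0)$. The $dt$-component of $\int_Lp=0$ shows that $\int_Lb_t$ is constant. So point-like pairs remain point-like, and by (a) the invariants agree.

**(c)** Let $\phi$ be the time-one map of the isotopy. It carries $J$, the probes, the relative spin structure, $W$, $P$ and the pair to corresponding data for $\phi(L)$. It identifies all charts and all integrals, and therefore the invariants. By (b), we may then replace the transported structure and system by any others.

**(d)** For $\beta\neq0$, the definition in [ST1, §2.2] reads
$$\mathfrak q^\beta_{k,l}(b^{\otimes k};\gamma^{\otimes l})=-(\mathrm{evb}_0)_*\Big(\prod_{i=1}^l\mathrm{evi}_i^*\gamma\ \prod_{j=1}^k\mathrm{evb}_j^*b\Big),$$
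with the boundary points in cyclic order. Nodal curves have measure zero. On the smooth discs, first integrate over the positions of the inputs. The $k!$ orderings of the boundary inputs contribute equally, because $b$ and the circle direction are both odd. By Fact 3 the result is
$$-\mathrm{ev}_*\Big(\Big(\int_\Sigma\gamma\Big)^l\,\frac{(-\oint b)^k}{k!}\Big).$$
Summing with weights $T^\beta/l!$ gives $p$. The terms of energy zero are $db-\gamma|_L$, by [ST1, Prop. 3.8] and $b\wedge b=0$. So their Maurer–Cartan expression is given by our formula for $F$.

Put $\mathfrak m_k=\sum_l\mathfrak q_{k,l}(b^{\otimes k};\gamma^{\otimes l})/l!$. The superpotential of [ST2], before its terms in $Q$ are discarded, is
$$(-1)^n\Big(\big\langle e^{\int_\Sigma\gamma}\big\rangle-\sum_{k\ge0}\frac1{k+1}\int_L\mathfrak m_k\,b\Big).$$
The terms of energy zero in the bracket give $\int_L(\gamma b-\frac12b\,db)$. By (6), the rest of the $k$-th summand contributes
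$$\Big\langle e^{\int_\Sigma\gamma}\,\frac{(-\oint b)^{k+1}}{(k+1)!}\Big\rangle .$$
So the superpotential is given by our formula for $(-1)^nS$.

It remains to see that, under their hypotheses, we may use the empty system and hence their moduli spaces. They assume that stable discs are regular and that $\mathrm{evb}_0$ is a submersion. A disc with one boundary marked point has no moduli, so every disc component is regular in our sense.

Every nonconstant sphere component of a stable disc also has submersive evaluation at its node towards the boundary. Otherwise, attach $2n+1$ copies of it at that node through a constant sphere. The linearised matching conditions would have rank at most $(2n+1)(2n-1)+2n<2n(2n+1)$, contradicting regularity. Solving outwards from the root now shows that all rooted discs are regular.

If rooted spheres are also regular, as assumed in [ST3], the empty system is regular and we are done. That assumption is not needed for the invariants of [ST2], which are coefficients outside $Q$. For those, the whole proof works with discs alone, since it uses only that the collapsed face contributes a $Q$-valued term independent of $b$. ∎
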